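\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{Theo}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}
\newtheorem{Example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\title{A classification of stationary Gaussian Markov random fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract}\quad This paper determines which stationary Gaussian random fields over $\R^d$, ordinary or generalized, are Markov. No assumption is made on the spectral measure $\mu$. We prove that a field is Markov if and only if either it is determined inside every bounded domain by its values near the boundary, or $P\mu$ is the Lebesgue measure for some entire function $P$ of minimal exponential type. In the second case the field solves a Stochastic Partial Differential Equation (SPDE) driven by white noise, and its precision operator is local. This extends the Levinson--McKean theorem to every dimension and removes the a priori hypotheses from the theorems of Pitt, Kotani and Rozanov. The criterion is also obtained for Markov properties of finite range and for multivariate fields. We then show that adding latent components to a Markov model with trivial tail can produce every rational spectral density, and only meromorphic ones. As applications, we identify the Markov models among the solutions of evolution equations with spatially coloured noise, and we answer a question of Balan and Kim on the stochastic heat equation.

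\section{Introduction}

The SPDE approach of Lindgren et al.\ (2011) owes its efficiency to the Markov property, which turns into sparsity of the precision matrix after discretization. Knowing which stationary fields are Markov therefore amounts to knowing how far the approach can go without approximating the model. The answer usually quoted is that a stationary Gaussian field is Markov exactly when its spectral density $f$ is the reciprocal of a polynomial (Simpson et al., 2012; Carrizo Vergara et al., 2018, Section 5.3).

Carrizo Vergara et al.\ (2018) built a large family of stationary models from pseudo-differential equations with an arbitrary stationary source term, and they point to the Markov requirement as a main constraint on space-time modelling. The spectral measures in their family can be singular, and the densities can vanish or decay at any speed. In this generality the polynomial criterion is false, and the theorems behind it do not apply.

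The question goes back to L\'evy and to McKean (1963). On the line, Levinson and McKean (1964) proved that a purely non-deterministic process is Markov, in the sense that its germ at a point splits past and future, if and only if $1/f$ is an entire function of minimal exponential type. In several dimensions, Pitt (1971), Molchan (1971), Kallianpur and Mandrekar (1974) and K\"unsch (1979) related the Markov property to the locality of the Cameron--Martin space. The polynomial criterion follows when this space contains all test functions (Pitt, 1971; Rozanov, 1977, 1982). Kotani and Okabe (1973) and Kotani (1973) treated functions of minimal type, Pitt (1975) allowed a deterministic component, and Ekhaguere (1980) studied a class of multivariate fields.

The delicate direction is the one that recovers the spectrum from the Markov property. For $d\ge2$, all the results in this direction that we know of start from an a priori hypothesis, such as local integrability of $1/f$ together with a non-quasianalytic bound on its growth. The hypothesis supplies the Cameron--Martin space with functions of arbitrarily small support, on which locality can be tested. It leaves open whether there are other Markov fields, with zeros or deep oscillations in their spectral density.

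We prove that there are none, apart from the fields that are determined by their boundary values, for which the Markov property is trivial. The proof does not use small supports. It starts from a single compactly supported element $u$ of the Cameron--Martin space. The logarithmic derivative of $\hat u$ provides a distribution $\nu$ with $u*\nu=x_ju$. After truncating $\nu$, the Markov property cuts a smoothed copy of $x_ju$ out of the convolution. One can therefore differentiate $\hat u$ without leaving the space, which removes its complex zeros and shows that $1/f$ has no poles. To our knowledge this argument and the resulting unconditional theorem are new. The converse direction is essentially contained in the works above. We give a short proof of it that covers singular components and finite ranges.

The results are stated in Section \ref{sec:main} and proven in Section \ref{sec:proof}, with two analytic lemmas deferred to the appendices. Section \ref{sec:latent} deals with latent Markov representations. Spatial models are examined in Section \ref{sec:space} and spatio-temporal models in Section \ref{sec:time}. Section \ref{sec:conc} indicates what remains open.

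\section{Presentation of the main theoretical results}\label{sec:main}

\subsection{Setting}

We write $\hat\varphi(\zeta)=\int e^{-i\zeta\cdot x}\varphi(x)\,dx$. Let $X=(X_1,\dots,X_n)$ be a real, centred, stationary Gaussian Generalized Random Field (GeRF) over $\R^d$. We put $X(\varphi)=\sum_kX_k(\varphi_k)$ for $\varphi$ in the Schwartz space $\cS(\R^d;\C^n)$. The main case is the scalar case $n=1$. The \emph{spectral measure} is the tempered measure $\mu$, with values in positive semi-definite Hermitian matrices, such that
\begin{equation}
\mathbb E\big[X(\varphi)\overline{X(\psi)}\big]=(2\pi)^{-d}\int_{\R^d}\hat\psi^*\,d\mu\,\hat\varphi .
\end{equation}
With this normalization a scalar white noise has $\mu=d\xi$. We write $\mu=f\,d\xi+\mu_s$, where $\mu_s$ is singular.

For an open set $O$, let $\sigma(O)$ be the completed $\sigma$-field generated by the $X(\varphi)$ with $\varphi\in C_c^\infty(O;\C^n)$, and let $H(O)$ be their closed linear span. For a bounded open set $D$, $r\ge0$ and $\varepsilon>0$, define the collar
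\begin{equation}
C_\varepsilon=\{x:\ \dist(x,D)<r+\varepsilon,\ \dist(x,D^c)<\varepsilon\}.
\end{equation}
When $r=0$, this is the $\varepsilon$-neighbourhood of $\partial D$. We use the following terms.

\begin{itemize}
\item $X$ is \emph{$r$-Markov for $D$} if, for every $\varepsilon>0$, the $\sigma$-fields $\sigma(D)$ and $\sigma(\{x:\dist(x,D)>r\})$ are conditionally independent given $\sigma(C_\varepsilon)$. It is \emph{$r$-Markov} if this holds for every bounded open $D$, and \emph{Markov} if it is $0$-Markov.
\item $X$ is \emph{boundary-determined} if $\sigma(D)\subset\sigma(C_\varepsilon)$ for every bounded open $D$ and every $\varepsilon>0$, with $r=0$.
\item $X$ is \emph{non-interpolable} if for each $k$ there is a compact set $K$ such that $X_k$ is not determined by its own values outside $K$ together with all the other components. For $n=1$ this holds exactly when $\int|\hat u|^2/f\,d\xi<\infty$ for some non-zero $u\in C_c^\infty(\R^d)$; see Section \ref{sec:CM}.
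\item $X$ is \emph{regular} if it has a trivial tail, that is, $\bigcap_RH(\{|x|>R\})=\{0\}$.
\end{itemize}

This Markov property is the one used by Rozanov (1982) and described by Carrizo Vergara et al.\ (2018). For mean-square continuous fields it coincides with the germ Markov property of McKean and Pitt, as recalled after Lemma \ref{lem:local}. For generalized fields there are other, inequivalent definitions; see Iwata (1992).

Finally, $\cE_r$ denotes the class of entire functions $P$ on $\C^d$ such that, for every $\delta>0$,
\begin{equation}\label{eq:Er}
|P(\zeta)|\le C_\delta\exp\big(\delta|\zeta|+r|\mathrm{Im}\,\zeta|\big),\qquad \zeta\in\C^d .
\end{equation}
The class $\cE_0$ consists of the entire functions of \emph{minimal exponential type}. These are the symbols of the local operators with constant coefficients, of finite or infinite order.

\subsection{Statement of the main results}

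\begin{Theo}\label{th:main}
A scalar stationary Gaussian GeRF $X$ over $\R^d$, with spectral measure $\mu$, is Markov if and only if at least one of the following conditions holds.
\begin{enumerate}
\item[(a)] $X$ is boundary-determined.
\item[(b)] There is $P\in\cE_0$ such that $P\mu=d\xi$. Equivalently, $f=1/P$ almost everywhere and $\mu_s$ is carried by the real zeros of $P$.
\end{enumerate}
A Markov field satisfies (b) if it is non-interpolable, and (a) otherwise.
\end{Theo}

Theorem \ref{th:main} will be deduced from the next result, which also identifies the range of the Markov property.

\begin{Theo}\label{th:range}
Let $X$ be an $\R^n$-valued non-interpolable stationary Gaussian GeRF and let $r\ge0$. The following are equivalent.
\begin{enumerate}
\item[(i)] $X$ is $r$-Markov.
\item[(ii)] $X$ is $r$-Markov for a sequence of balls whose radii tend to infinity.
\item[(iii)] $\mu P=I_n\,d\xi$ for an $n\times n$ matrix $P$ with entries in $\cE_r$.
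\end{enumerate}
The implication (iii)$\Rightarrow$(i) holds without the assumption that $X$ is non-interpolable.
\end{Theo}

Two consequences are purely spectral. The first is the analogue in $\R^d$ of the Levinson--McKean theorem. The second is the polynomial criterion, in a form that allows holes in the spectrum and singular components.

\begin{Corollary}\label{cor:regular}
A non-zero regular scalar field is Markov if and only if $1/f$ coincides almost everywhere with an entire function of minimal exponential type.
\end{Corollary}

\begin{Corollary}\label{cor:poly}
Let $n=1$ and suppose that $f(\xi)\ge c(1+|\xi|)^{-N}$ almost everywhere outside a compact set, for some $c,N>0$. Then $X$ is Markov if and only if $P\mu=d\xi$ for a polynomial $P$.
\end{Corollary}

\begin{Rem}
Condition (b) is the division problem $|g|^2\mu=\mu_W$ of Carrizo Vergara et al.\ (2018), with symbol $g=\sqrt P$ and a white noise source $W$. Although $g$ may grow faster than any polynomial, $g\hat\varphi$ belongs to $L^2(\mu)$ for every $\varphi\in\cS$. Hence $\mathcal L_gX=\mathcal F^{-1}(g\mathcal FX)$ is well defined, and it is a white noise. Thus every stationary Gaussian Markov field that is not boundary-determined is SPDE-based.
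\end{Rem}

\begin{Rem}\label{rem:det}
Alternative (a) cannot be omitted. It contains the analytic fields, such as the one with Gaussian covariance. It also contains every field with $P\mu=0$ for some non-zero $P\in\cE_0$, as shown at the end of Section \ref{sec:suff}. In particular it contains all stationary solutions of homogeneous partial differential equations with constant coefficients.
\end{Rem}

\begin{Rem}
Gaussianity serves only to turn conditional independence into orthogonality. The results hold for all second order stationary GeRFs if the definitions are read in the sense of linear prediction.
\end{Rem}

\section{Theoretical framework and proof of the main results}\label{sec:proof}

\subsection{The Cameron--Martin space}\label{sec:CM}

Write $(u,\varphi)=\sum_k\langle u_k,\overline{\varphi_k}\rangle$ for the sesquilinear pairing of distributions with test functions. To each $Y\in H(\R^d)$ we associate the tempered distribution $u$ defined by $(u,\varphi)=\mathbb E[Y\overline{X(\varphi)}]$. These distributions form a Hilbert space $\cH$, which we identify isometrically with $H(\R^d)$. The map $X(\varphi)\mapsto\hat\varphi$ identifies $H(\R^d)$ with $L^2(\mu)$, and we get
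\begin{equation}\label{eq:CM}
\cH=\{u:\ \hat u=\mu h,\ h\in L^2(\mu)\},\qquad \|u\|^2=(2\pi)^{-d}\int h^*\,d\mu\,h .
\end{equation}
We say that $h$ \emph{represents} $u$. The space $\cH$ is stable under translation and under convolution with scalar test functions. For an open set $O$,
\[
N(O):=H(O)^\perp=\{u\in\cH:\ u=0\text{ on }O\}.
\]

If $u\in\cH$ has compact support, then $\hat u$ is a function. Its representative therefore satisfies $fh=\hat u$ almost everywhere and is zero in $L^2(\mu_s)$. The field is regular exactly when the compactly supported elements are dense in $\cH$, and this forces $\mu_s=0$.

Let $e_1,\dots,e_n$ be the canonical basis of $\C^n$. The field is non-interpolable exactly when, for each $k$, $\cH$ contains a non-zero compactly supported element of the form $u_ke_k$. By smoothing the $u_k$ and convolving them together, we see that this is equivalent to
\begin{equation}\label{eq:J}
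J:=\{u\in C_c^\infty(\R^d):\ ue_k\in\cH\text{ for }k=1,\dots,n\}\ne\{0\}.
\end{equation}
In that case $f$ is invertible almost everywhere, because $\hat u\neq0$ almost everywhere for $u\in J\setminus\{0\}$. The element $ue_k$ is then represented by the function equal to $\hat uf^{-1}e_k$ almost everywhere and to $0$ on a null set carrying $\mu_s$.

The following locality criterion is of the classical kind (Pitt, 1971; K\"unsch, 1979; Rozanov, 1982). Given $D$, $r$ and $\varepsilon$, put
\[
U=\{x:\dist(x,D)<r+\varepsilon\},\qquad V=\{x:\dist(x,D^c)<\varepsilon\},
\]
so that $U\cup V=\R^d$ and $U\cap V=C_\varepsilon$.

\begin{Lemma}\label{lem:local}
$X$ is $r$-Markov for $D$ if and only if, for every $\varepsilon>0$, $N(C_\varepsilon)$ is the orthogonal sum of $N(V)$ and $N(U)$. The component in $N(V)$ of $u\in N(C_\varepsilon)$ is then $1_Du$. Consequently, $X$ is $r$-Markov if and only if the following property holds.
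\begin{enumerate}
\item[$(L_r)$] If $u\in\cH$ is the sum of two distributions $u_1,u_2$, with $\supp u_1$ compact and at distance greater than $r$ from $\supp u_2$, then $u_1,u_2\in\cH$ and $u_1\perp u_2$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof.} We have $U=D\cup C_\varepsilon$ and $V=\{\dist(\cdot,D)>r\}\cup C_\varepsilon$. By Gaussianity and partitions of unity, the conditional independence means that
\[
A=H(U)\ominus H(C_\varepsilon)\quad\text{and}\quad B=H(V)\ominus H(C_\varepsilon)
\]
are orthogonal. Since $U\cup V=\R^d$, the space $A+B$ is dense in $N(C_\varepsilon)$. Moreover $A=N(C_\varepsilon)\ominus N(U)$ and $B=N(C_\varepsilon)\ominus N(V)$. If $A\perp B$, then $N(C_\varepsilon)=A\oplus B$, so $N(V)=A$ and $N(U)=B$. Conversely, if $N(C_\varepsilon)=N(V)\oplus N(U)$, then $A=N(V)$ and $B=N(U)$ are orthogonal. The component of $u$ in $N(V)$ equals $u$ on $U$ and $0$ on $V$, so it is $1_Du$.

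The set $V^c$ is compact and at distance greater than $r$ from $U^c$, so $(L_r)$ gives the decomposition for every $D$ and $\varepsilon$. For the converse, apply the decomposition with $D$ the $\varepsilon$-neighbourhood of $\supp u_1$ and $\varepsilon$ small. $\blacksquare$

\medskip
For mean-square continuous Gaussian fields, stationary or not, K\"unsch (1979, Theorem 5.1) proved that $(L_0)$ is equivalent to the germ Markov property for relatively compact open sets. This is the equivalence announced in Section \ref{sec:main}.

\subsection{Proof of Theorem \ref{th:range}: (iii) implies (i)}\label{sec:suff}

We regularize $P$ with the heat kernel, a device familiar from hyperfunction theory (Matsuzawa, 1987). For $0<t\le1$, let $k_t$ be the Schwartz function with $\hat k_t(\xi)=e^{-t|\xi|^2}P(\xi)$. We claim that, for every multi-index $\alpha$ and every $\delta>0$,
\begin{equation}\label{eq:kernel}
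|\partial^\alpha k_t(x)|\le C_{\alpha,\delta}\,t^{-d/2}\exp\Big(-\frac{(|x|-r)^2}{10\,t}\Big)\qquad\text{when }|x|\ge r+4\delta .
\end{equation}
Indeed, move the inversion integral to $\zeta=\xi+isx/|x|$ with $s>0$, and apply (\ref{eq:Er}) to $\zeta^\alpha P(\zeta)$. This gives
\[
|\partial^\alpha k_t(x)|\le Ce^{ts^2-s(|x|-r-\delta)}\int e^{\delta|\xi|-t|\xi|^2}d\xi\le C't^{-d/2}e^{ts^2-s(|x|-r-\delta)+\delta^2/(2t)} .
\]
Take $s=(|x|-r-\delta)/(2t)$. Since $\delta\le(|x|-r)/4$, the exponent is at most $-7(|x|-r)^2/(64t)$, and (\ref{eq:kernel}) follows.

Let $u=u_1+u_2$ be as in $(L_r)$, and let $h$ represent $u$. Put
\[
h_1=P\hat u_1,\qquad \psi_t=k_t*u_1\in\cS,\qquad\text{so that}\quad \hat\psi_t=e^{-t|\xi|^2}h_1 .
\]
Let $\theta$ be a smooth function with bounded derivatives, equal to $1$ near $\supp u_2$, whose support is at distance greater than $r$ from $\supp u_1$. The distribution $u_1$ has finite order, so (\ref{eq:kernel}) shows that $\theta\psi_t\to0$ in $\cS$ as $t\to0$. Since $u_2$ is tempered, $(u_2,\psi_t)\to0$.

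By (iii) we have $\hat u_1\,d\xi=\mu h_1$. The relation $(u_1,\psi_t)=(u,\psi_t)+o(1)$ therefore reads
\begin{equation}\label{eq:at}
a_t:=(2\pi)^{-d}\int e^{-t|\xi|^2}h_1^*\,d\mu\,h_1=(2\pi)^{-d}\int e^{-t|\xi|^2}h_1^*\,d\mu\,h+o(1).
\end{equation}
The number $a_t$ is finite, and the Cauchy--Schwarz inequality gives $a_t\le a_t^{1/2}\|u\|+o(1)$. Hence $a_t$ stays bounded, and $h_1\in L^2(\mu)$ by monotone convergence. Thus $u_1\in\cH$. Letting $t\to0$ in (\ref{eq:at}) gives $\|u_1\|^2=\langle u,u_1\rangle$, that is, $u_1\perp u_2$. $\blacksquare$

\medskip
The same computation justifies Remark \ref{rem:det}. Let $n=1$ and $P\mu=0$ with $0\ne P\in\cE_0$. After multiplying $P$ by $\overline{P(\bar\zeta)}$, we may assume $P\ge0$ on $\R^d$. Now $(u,\psi_t)=0$, so $\int e^{-t|\xi|^2}P|\hat u_1|^2d\xi\to0$ and $u_1=0$. Thus an element of $\cH$ that vanishes near $\partial D$ vanishes on $D$, which means that $X$ is boundary-determined.

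\subsection{Proof of Theorem \ref{th:range}: (ii) implies (iii)}

We need two lemmas of Fourier analysis, proven in Appendices \ref{app:div} and \ref{app:growth}. A test function need not have a fundamental solution. The first lemma shows that one particular family of convolution equations can nevertheless always be solved.

\begin{Lemma}\label{lem:div}
For every $u\in C_c^\infty(\R^d)$ and every $j\in\{1,\dots,d\}$, there is a distribution $\nu$ on $\R^d$ such that $u*\nu=x_ju$.
\end{Lemma}

For a compactly supported function $u$, write $s_u(\eta)=\sup\{x\cdot\eta:x\in\supp u\}$.

\begin{Lemma}\label{lem:growth}
Let $u\in C_c^\infty(\R^d)$ with $\hat u(0)\ne0$, and let $w$ be continuous with compact support. Suppose that $P=\hat w/\hat u^2$ is entire and that $s_w(\eta)\le2s_u(\eta)+r|\eta|$ for all $\eta\in\R^d$. Then $P\in\cE_r$.
\end{Lemma}

Assume (ii). By stationarity, $X$ is $r$-Markov for $B(a,R)$ for every $a\in\R^d$ and every $R$ in an unbounded set $\mathcal R$. Recall from (\ref{eq:J}) that $J\ne\{0\}$.

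\medskip\noindent\emph{Step 1. If $u\in J$ and $\psi\in C_c^\infty(\R^d)$, then $v=(x_ju)*\psi$ belongs to $J$.}

Let $\nu$ be given by Lemma \ref{lem:div}. The function $\nu*\psi$ is smooth and $u*(\nu*\psi)=v$. Choose $R\in\mathcal R$ with $\supp v\subset B(0,R-1)$. Choose $\chi\in C_c^\infty(\R^d)$ equal to $1$ on a ball so large that
\[
\tilde v:=u*\big(\chi\cdot(\nu*\psi)\big)
\]
coincides with $v$ on $B(0,R+r+1)$. Since $\chi\cdot(\nu*\psi)$ is a test function, $\tilde ve_k\in\cH$ for all $k$. With $D=B(0,R)$ and $\varepsilon=1$, the function $\tilde v$ vanishes on $C_\varepsilon$ and $1_D\tilde v=v$. Lemma \ref{lem:local} gives $ve_k\in\cH$.

\medskip\noindent\emph{Step 2. The functions $\hat u$, $u\in J$, have no common zero in $\C^d$.}

Suppose that $\zeta_0$ is a common zero. Choose $u\in J\setminus\{0\}$ such that the order $m\ge1$ to which $\hat u$ vanishes at $\zeta_0$ is as small as possible. Some derivative $\partial_j\hat u$ has order exactly $m-1$ at $\zeta_0$. Take a test function $\psi$ with $\hat\psi(\zeta_0)\ne0$. By Step 1, $i\hat\psi\,\partial_j\hat u$ is the transform of a non-zero element of $J$. It has order $m-1$ at $\zeta_0$, which is a contradiction.

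\medskip\noindent\emph{Step 3. There is an entire matrix function $P$ such that $\mu P=I_n\,d\xi$.}

Fix $u\in J$ and an index $k$, and let $h$ represent $ue_k$. Take $\varepsilon>0$ and a ball $D=B(a,R)$, $R\in\mathcal R$, with $\supp u\subset B(a,R-\varepsilon)$. Then $ue_k\in N(V)$. By Lemma \ref{lem:local}, $N(V)\subset N(U)^\perp=H(U)$, where $U=B(a,R+r+\varepsilon)$. Hence there are $\varphi_m\in C_c^\infty(U;\C^n)$ with $\hat\varphi_m\to h$ in $L^2(\mu)$.

For $v\in J$ and an index $l$, the Cauchy--Schwarz inequality gives
\[
\int|e_l^*(\hat\varphi_m-h)|\,|\hat v|\,d\xi\le
\Big(\int(\hat\varphi_m-h)^*f\,(\hat\varphi_m-h)\,d\xi\Big)^{1/2}
\Big(\int|\hat v|^2\,e_l^*f^{-1}e_l\,d\xi\Big)^{1/2}.
\]
The last factor is finite because $ve_l\in\cH$, so the left side tends to $0$. Therefore $e_l^*\varphi_m*v$ converges uniformly to a continuous function $w$ with
\begin{equation}\label{eq:w}
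\hat w=(f^{-1})_{lk}\,\hat u\,\hat v\quad\text{a.e.\ on }\R^d,\qquad \supp w\subset\overline U+\supp v .
\end{equation}
The supports stay in a fixed compact set, so $\hat\varphi_m\hat v$ converges locally uniformly on $\C^d$. This holds for every $v\in J$. By Step 2, $\hat\varphi_m$ itself converges locally uniformly on $\C^d$, to an entire function $\Phi_{u,k}$. By (\ref{eq:w}), $\Phi_{u,k}=\hat uf^{-1}e_k$ almost everywhere on $\R^d$. By Fatou's lemma,
\[
\int\Phi_{u,k}^*\,d\mu_s\,\Phi_{u,k}\le\liminf_m\int\hat\varphi_m^*\,d\mu_s\,\hat\varphi_m=\int h^*\,d\mu_s\,h=0,
\]
so that $\mu_s\Phi_{u,k}=0$.

For $u,v\in J$, the identity $\hat v\Phi_{u,k}=\hat u\Phi_{v,k}$ holds almost everywhere on $\R^d$, hence on $\C^d$. The open sets $\{\hat u\ne0\}$ cover $\C^d$. The formulas $Pe_k=\Phi_{u,k}/\hat u$ on these sets therefore define an entire matrix function $P$. It satisfies $P=f^{-1}$ almost everywhere on $\R^d$ and $\mu_sP=0$, so $\mu P=I_n\,d\xi$.

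\medskip\noindent\emph{Step 4. The entries of $P$ belong to $\cE_r$.}

By Step 2 we may choose $u\in J$ with $\hat u(0)\ne0$. Apply (\ref{eq:w}) with $v=u$. Then $\hat w=P_{lk}\hat u^2$, so $w$ does not depend on the ball used in Step 3. Fix a unit vector $\eta$ and $\varepsilon>0$, and set $a=(s_u(\eta)+2\varepsilon-R)\eta$. If $\supp u\subset B(0,\tau)$ and $R\in\mathcal R$ is large enough, every $x\in\supp u$ satisfies
\[
|x-a|^2\le\tau^2+(R-2\varepsilon)^2<(R-\varepsilon)^2 .
\]
The ball $B(a,R)$ can thus be used in Step 3, and (\ref{eq:w}) yields
\[
s_w(\eta)\le a\cdot\eta+R+r+\varepsilon+s_u(\eta)=2s_u(\eta)+r+3\varepsilon .
\]
Letting $\varepsilon\to0$ and applying Lemma \ref{lem:growth}, we obtain $P_{lk}\in\cE_r$. Since (i) trivially implies (ii), Theorem \ref{th:range} is proven. $\blacksquare$

\subsection{Proof of Theorem \ref{th:main} and of the corollaries}

\noindent\textbf{Proof of Theorem \ref{th:main}.} Condition (a) trivially implies the Markov property, and (b) implies it by Section \ref{sec:suff}. Conversely, let $X$ be Markov. If $X$ is non-interpolable, Theorem \ref{th:range} gives (b). Otherwise $\cH$ has no non-zero element with compact support, so $N(V)=\{0\}$ for every $D$ and $\varepsilon$. Lemma \ref{lem:local} then gives $N(C_\varepsilon)=N(U)$. Hence $H(D)\subset H(U)=H(C_\varepsilon)$, which is (a). $\blacksquare$

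\medskip\noindent\textbf{Proof of Corollary \ref{cor:regular}.} A non-zero regular scalar field is non-interpolable and has $\mu_s=0$, so Theorem \ref{th:main} applies. $\blacksquare$

\medskip\noindent\textbf{Proof of Corollary \ref{cor:poly}.} Sufficiency follows from Theorem \ref{th:main}. For necessity, we first exclude (a). Let $B=B(0,2)$. We claim that
\[
\int|\hat\varphi|^2(1+|\xi|)^{-N}d\xi\le C\,\mathbb E|X(\varphi)|^2,\qquad\varphi\in C_c^\infty(B).
\]
If not, there is a sequence $\varphi_m$ for which the left side equals $1$ while the part of the integral outside a fixed compact set tends to $0$. The $\varphi_m$ are bounded in a Sobolev space and supported in $B$, so the $\hat\varphi_m$ form a normal family on $\C^d$. Any limit vanishes on an open subset of $\R^d$, hence identically. The whole integral then tends to $0$, a contradiction.

By the claim and the Riesz representation theorem, every test function coincides on $B$ with an element of $\cH$. Choosing a non-zero test function supported in $B(0,1)$ shows that $X$ is not boundary-determined. So (b) holds, and $|P|\le C(1+|\xi|)^N$ on $\R^d$. By the Phragm\'en--Lindel\"of principle, a function of one variable of minimal type with such a bound is a polynomial of degree at most $N$. Applying this in each variable shows that $P$ is a polynomial. $\blacksquare$

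\section{Latent Markov representations}\label{sec:latent}

A field that is not Markov can still be handled with sparse matrices if it is a linear image of a multivariate Markov field. The rational approximations of Bolin and Kirchner (2020) exploit this fact. The next result delimits what can be represented exactly in this way. No rank condition is placed on the latent field.

\begin{Theo}\label{th:latent}
\begin{enumerate}
\item[(i)] Let $Y$ be an $\R^n$-valued regular stationary Gaussian GeRF which is $r$-Markov for some $r$. Let $X=\sum_kK_k*Y_k$, where the $K_k$ are real distributions with compact support. Then $X$ has a spectral density, and this density coincides almost everywhere with a meromorphic function on $\C^d$.
\item[(ii)] Every scalar stationary Gaussian GeRF with a rational spectral density has the law of one component of a regular stationary Gaussian Markov field with finitely many components.
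\end{enumerate}
\end{Theo}

\noindent\textbf{Proof.} (i) It suffices to show that the matrix spectral density $f$ of $Y$ is meromorphic; recall that $\mu_s=0$ by regularity. We may assume $Y\ne0$. Choose compactly supported $u^1,\dots,u^q\in\cH$ such that the $n\times q$ matrix $A=(\hat u^1,\dots,\hat u^q)$ has rank $q$ almost everywhere, with $q$ maximal. Minors of such matrices are entire. Hence, for every compactly supported $v\in\cH$, the vector $\hat v(\xi)$ lies in the range of $A(\xi)$ for almost every $\xi$. By density this holds for all $v\in\cH$, in particular for $\hat v=e^{-|\xi|^2}fe_k$. Conversely $\hat u^j=fh_j$, where $h_j$ represents $u^j$. So $f$ and $A$ have the same range almost everywhere. With $f^+$ denoting the pseudo-inverse, it follows that
\[
f=AG^{-1}A^*,\qquad G=A^*f^+A .
\]
The entry $G_{ij}=h_i^*fh_j$ is integrable, and its inverse Fourier transform is $x\mapsto\langle u^j(\cdot+x),u^i\rangle$. By $(L_r)$ this function has compact support. Therefore $G$ extends to an entire function, as do $A$ and $A^*$, and $f$ is meromorphic.

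(ii) Let $f$ be the rational density. By Artin's theorem (1927), a non-negative real rational function is a sum of squares, $f=\sum_{i\le m}q_i^2$, of real rational functions. Let $g_i$ be the even part of $q_i$ plus $\sqrt{-1}$ times its odd part. Then $g_i(-\xi)=\overline{g_i(\xi)}$, and $f=\sum|g_i|^2$ because $f$ is even. Write $g_i=Q_i/Q$ with polynomials $Q_i$ and $Q$. Let $W_1,\dots,W_m$ be independent white noises, and put $X=\sum_i\mathcal L_{g_i}W_i$ and $Y=(X,W_1,\dots,W_m)$. Then $X$ has density $f$, and the Cameron--Martin space of $Y$ is
\[
\Big\{(u,w):\ w\in L^2(\R^d)^m,\ \hat u=\sum_ig_i\hat w_i\Big\},\qquad\|(u,w)\|=\|w\|_{L^2}.
\]
Split such an element as in $(L_0)$, with compactly supported part $(u',w')$. The differential equation $Q(-i\partial)u=\sum_iQ_i(-i\partial)w_i$ is local, so $(u',w')$ satisfies it too. As $\hat u'$ is a function, $\hat u'=\sum_ig_i\hat w_i'$, and $(u',w')$ belongs to the space. The two parts are orthogonal because their supports are disjoint. So $Y$ is Markov. Finally, the elements with $w=Q(-i\partial)\varphi$, $\varphi\in C_c^\infty(\R^d)^m$, have compact support. They are dense because $Q\neq0$ almost everywhere. So $Y$ is regular. $\blacksquare$

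\section{Application to spatial models}\label{sec:space}

\subsection{Mat\'ern model}

Let $f=(\kappa^2+|\xi|^2)^{-\alpha}$ with $\kappa,\alpha>0$. Corollary \ref{cor:poly} recovers the known fact that the field is Markov exactly when $\alpha$ is an integer. For other values of $\alpha$ the density is not meromorphic. By Theorem \ref{th:latent}, the field is then not a finite sum of components, derivatives or local averages of any regular finite-range Markov field, whatever the number of latent components. Rational approximations of fractional models therefore cannot be made exact in this way.

\subsection{Change of support and the spherical model}

Let $X=K*Y$, where $K$ is the indicator of a ball or of a box and $Y$ is a Mat\'ern field or a white noise. This includes the spherical covariance in $\R^3$. The density is $f=|\hat K|^2(\kappa^2+|\xi|^2)^{-\alpha}$ with $\alpha\geq0$. Its reciprocal is not locally integrable, so the classical hypotheses fail. However, $K*\varphi\in\cH$ for every test function $\varphi$, so $X$ is non-interpolable. Since $f$ has real zeros, Theorem \ref{th:range} shows that $X$ is not $r$-Markov for any $r$, even when its covariance has compact support.

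\subsection{Markov fields of infinite order}

The function $P(\zeta)=\prod_{k\ge1}(1+k^{-4}\zeta\cdot\zeta)$ satisfies $\log|P(\zeta)|\le C|\zeta|^{1/2}$. The field with density $1/P$ is therefore Markov, and it is infinitely differentiable. It is non-interpolable, because there are non-zero test functions with $|\hat u(\xi)|\le Ce^{-|\xi|^{2/3}}$. This example, of the kind considered by Kotani (1973), shows that $\cE_0$ cannot be replaced by the polynomials in Theorem \ref{th:main}.

\section{Application to spatio-temporal models}\label{sec:time}

\subsection{Models derived from evolution equations}

Carrizo Vergara et al.\ (2018) study the stationary solutions over $\R^d\times\R$ of
\begin{equation}\label{eq:evol}
\frac{\partial^\beta Z}{\partial t^\beta}+\mathcal L_gZ=X_S\otimes W_T,\qquad\beta>0 .
\end{equation}
Here $g=g_R+ig_I$ is continuous, polynomially bounded and Hermitian-symmetric. The noise is white in time and has a spatial spectral measure $\mu_S$, whose absolutely continuous part has density $f_S$. We consider the Gaussian solution with spectral measure
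\[
\mu_Z=\frac{\mu_S(d\xi)\,d\omega}{\Lambda(\xi,\omega)},\qquad
\Lambda(\xi,\omega)=\big|\,|\omega|^\beta e^{i\sgn(\omega)\beta\pi/2}+g(\xi)\big|^2,
\]
which exists when this measure is tempered. For integer $\beta$, put $g_\beta=g_I$ if $\beta$ is odd and $g_\beta=g_R$ if $\beta$ is even.

\begin{Prop}\label{prop:evol}
Suppose that $X_S$ is non-interpolable. Then $Z$ is Markov if and only if $\beta$ is an integer and $P_S\mu_S=d\xi$ for a function $P_S$ such that $P_S$, $P_Sg_\beta$ and $P_S|g|^2$ are restrictions of functions in $\cE_0$.
\end{Prop}

\noindent\textbf{Proof.} Take a non-zero test function $u$ with $\int|\hat u|^2/f_S<\infty$, and non-zero test functions $\psi$ on $\R^d$ and $\theta$ on $\R$. As $\Lambda$ is polynomially bounded, $(u*\psi)(x)\theta(t)$ lies in the Cameron--Martin space of $Z$. So $Z$ is non-interpolable.

If $Z$ is Markov, Theorem \ref{th:main} gives $P\in\cE_0$ with $P\mu_Z=d\xi\,d\omega$, so that $P=\Lambda/f_S$ almost everywhere. For almost every $\xi$, the function
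\[
\Lambda(\xi,\omega)=|\omega|^{2\beta}+2|\omega|^\beta\Big(g_R(\xi)\cos\frac{\beta\pi}2+\sgn(\omega)g_I(\xi)\sin\frac{\beta\pi}2\Big)+|g(\xi)|^2
\]
is thus analytic at $\omega=0$. This forces $2\beta$ to be an integer. If $\beta$ were not an integer, the middle term would have to vanish, leaving an odd power of $|\omega|$, which is not analytic. So $\beta$ is an integer and $\Lambda=\omega^{2\beta}\pm2\omega^\beta g_\beta+|g|^2$. The Taylor coefficients of $P$ in $\omega$ belong to $\cE_0$ by Cauchy's estimates. If $P_S$ denotes the coefficient of $\omega^{2\beta}$, then $P=P_S\Lambda$ on $\R^{d+1}$ by continuity, and $P\mu_Z=P_S\mu_S\,d\omega$. The stated conditions follow. Conversely, they imply that $P=P_S\Lambda$ satisfies condition (b) of Theorem \ref{th:main}. $\blacksquare$

\begin{Example}[\textbf{Evolving Mat\'ern models}]
Let the noise be white and $g=\pm a(\kappa^2+|\xi|^2)^{\alpha/2}$ with $a,\kappa>0$. The model is Markov exactly when $\beta$ is odd and $\alpha\in\{0,1,2,\dots\}$, or $\beta$ is even and $\alpha\in\{0,2,4,\dots\}$. In particular, $\partial_t+(\kappa^2-\Delta)^{1/2}$ yields a Markov field although it is a non-local operator.
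\end{Example}

\begin{Example}[\textbf{Advection-diffusion and waves}]
For the advection-diffusion equation, $\beta=1$ and $g$ is a polynomial. With a non-interpolable source, $Z$ is then Markov exactly when $X_S$ is. The waving Mat\'ern model of Carrizo Vergara et al.\ (2018) solves the homogeneous wave equation. By Remark \ref{rem:det} it is Markov, although it has no spectral density.
\end{Example}

\subsection{The heat equation with zero initial condition}

Balan and Kim (2008) consider the equation $\partial_tZ-\Delta Z=X_S\otimes W_T$ on $[0,T]\times\R^d$, with $Z(0,\cdot)=0$ and $\int(1+|\xi|^2)^{-1}d\mu_S<\infty$. They prove that $Z$ is germ Markov for relatively compact open sets in two cases: the Bessel kernel, $f_S=(1+|\xi|^2)^{-\alpha/2}$, with $\alpha$ even, and the Riesz kernel, $f_S=|\xi|^{-\alpha}$, with $\alpha$ a multiple of $4$. They leave other orders and other kernels as an open problem. Although $Z$ is not stationary, Theorem \ref{th:main} gives the answer.

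\begin{Prop}\label{prop:heat}
$Z$ is germ Markov if and only if $X_S$ is Markov, that is, if and only if $X_S$ satisfies (a) or (b) of Theorem \ref{th:main}. For the Bessel and Riesz kernels of order $\alpha>0$, this happens exactly when $\alpha$ is an even integer.
\end{Prop}

The proof is given in Appendix \ref{app:heat}.

\section{Conclusion}\label{sec:conc}

Apart from boundary-determined fields, the scalar stationary Gaussian Markov fields over $\R^d$ are exactly the stationary solutions of $\mathcal L_gX=W$ with $|g|^2$ entire of minimal exponential type. The regularity that had been assumed of $1/f$ in order to reach this conclusion is not needed. Thicker boundaries lead only to larger exponential types, and latent components lead only to meromorphic densities.

Three questions are not settled here. We give no general spectral test for being boundary-determined, which is a unique continuation property of $\cH$. We do not treat the Markov property for unbounded domains. Finally, Theorem \ref{th:range} does not cover multivariate fields with constraints between components, such as divergence-free fields, for which we only have Theorem \ref{th:latent}.

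\appendix

\section{Proof of Lemma \ref{lem:div}}\label{app:div}

We may assume $u\ne0$. As in the Malgrange--Ehrenpreis theorem, the division is carried out away from the real space. The function $s=\log|\hat u|$ is subharmonic on $\C^d=\R^{2d}$ and satisfies $s(\zeta)\le C(1+|\zeta|)$. Let $B_R$ be the ball of radius $R$ centred at a point where $\hat u\ne0$. The sub-mean value inequality bounds the mean of $s$ over $B_R$ from below, independently of $R$. Together with the upper bound, this gives
\begin{equation}\label{eq:L1}
\int_{B_R}|s|\le CR^{2d+1},\qquad R\ge1 .
\end{equation}

Every subharmonic function $s\not\equiv-\infty$ belongs to $W^{1,1}_{\rm loc}$ and satisfies
\begin{equation}\label{eq:grad}
\int_{B_R}|\nabla s|\le\frac CR\int_{B_{3R}}|s| .
\end{equation}
To see this, scale to $R=1$. Testing the positive measure $\Delta s$ against a cut-off function bounds its mass in $B_2$ by $C\|s\|_{L^1(B_3)}$. On $B_2$, the function $s$ is the potential of this restricted measure plus a harmonic function. The fundamental solution of the Laplacian and its gradient are locally integrable, so the potential is bounded in $W^{1,1}(B_2)$ by $C\|s\|_{L^1(B_3)}$. The harmonic part then has such a bound in $L^1(B_2)$, and hence in $C^1(B_1)$. This proves (\ref{eq:grad}).

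Off the zero set of $\hat u$, the function $G=\partial_j\hat u/\hat u$ equals $2\,\partial s/\partial\zeta_j$, so $|G|\le|\nabla s|$. By (\ref{eq:L1}) and (\ref{eq:grad}), $\int_{B_R}|G|\le CR^{2d}$ for $R\geq1$. Summing over dyadic shells shows that $|G(\zeta)|(1+|\zeta|)^{-2d-1}$ is integrable over $\C^d$. By Fubini's theorem there is $\eta\in\R^d$ such that
\[
\int_{\R^d}|G(\xi+i\eta)|\,(1+|\xi|)^{-2d-1}d\xi<\infty .
\]
Let $\nu_0$ be the tempered distribution with Fourier transform $iG(\cdot+i\eta)$. The transform of $e^{\eta\cdot x}u$ is $\hat u(\cdot+i\eta)$, which is non-zero almost everywhere, and the transform of $x_je^{\eta\cdot x}u$ is $i\partial_j\hat u(\cdot+i\eta)$. Hence $(e^{\eta\cdot x}u)*\nu_0=x_je^{\eta\cdot x}u$, and $\nu=e^{-\eta\cdot x}\nu_0$ satisfies $u*\nu=x_ju$. $\blacksquare$

\section{Proof of Lemma \ref{lem:growth}}\label{app:growth}

We may assume $w\ne0$. We use two classical facts about a non-zero bounded holomorphic function $F$ on the upper half-plane (Garnett, 2007, Chapter II). First, $\log|F|$ is at most the Poisson integral of its boundary values, with equality when $F$ is outer. Second, if $F$ extends holomorphically across $\R$, it is the product of a Blaschke product, an outer function and a factor $e^{i\gamma z}$ with $\gamma\ge0$.

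\medskip\noindent\emph{A logarithmic integral.} Let $\supp u\subset B(0,\tau)$. Choose $y>0$ such that $|\hat u(iy\theta)|\ge|\hat u(0)|/2$ for all real unit vectors $\theta$. The function $z\mapsto e^{i\tau z}\hat u(z\theta)$ is bounded by $\|u\|_{L^1}$ on the upper half-plane. The Poisson inequality at $z=iy$ gives
\[
\int_\R\frac{\log^-|\hat u(x\theta)|}{x^2+y^2}\,dx\le C
\]
uniformly in $\theta$, where $\log^-=\max(-\log,0)$. We integrate over $\theta$ and use that $\hat w$ is bounded on $\R^d$. This yields
\begin{equation}\label{eq:logint}
\int_{\R^d}\frac{\log^+|P(\lambda)|}{(1+|\lambda|)^{d+1}}\,d\lambda<\infty .
\end{equation}

\noindent\emph{A bound along real directions.} We show that, for each $\eta\in\R^d\setminus\{0\}$ and almost every $\xi\in\R^d$,
\begin{equation}\label{eq:line}
\log|P(\xi+i\eta)|\le r|\eta|+\frac1\pi\int_\R\frac{\log^+|P(\xi+x\eta)|}{1+x^2}\,dx .
\end{equation}
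We have $\hat u(\xi+z\eta)=\int e^{-izp}a_\xi(p)\,dp$, where $|\eta|\,a_\xi(p)$ is the integral of $u(x)e^{-i\xi\cdot x}$ over the hyperplane $\{x\cdot\eta=p\}$. Put $\sigma=s_u(\eta)$. Choose $p_m\uparrow\sigma$ such that $u$ does not vanish identically on $\{x\cdot\eta=p_m\}$. Each map $\xi\mapsto a_\xi(p_m)$ is real-analytic and not identically zero. So $\max\supp a_\xi=\sigma$ for almost every $\xi$.

For such $\xi$, the function $A(z)=e^{i\sigma z}\hat u(\xi+z\eta)$ is bounded on the upper half-plane. By the Paley--Wiener theorem, $e^{-i\gamma z}A(z)$ is unbounded there for every $\gamma>0$. Hence $A$ is a Blaschke product times an outer function. By the hypothesis on $s_w$, the function $B(z)=e^{i(2\sigma+r|\eta|)z}\hat w(\xi+z\eta)$ is bounded on the upper half-plane. The quotient
\[
B(z)/A(z)^2=e^{ir|\eta|z}P(\xi+z\eta)
\]
is holomorphic, so the Blaschke factor of $A^2$ divides $B$. The quotient is therefore a bounded function divided by an outer function, and it satisfies the Poisson inequality. Evaluating at $z=i$ gives (\ref{eq:line}).

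\medskip\noindent\emph{Averaging.} Fix $\delta\in(0,1)$ and $\zeta_0\in\C^d$ with $t=|\zeta_0|\ge1$. Let $m$ be the uniform probability measure on the ball of $\C^d$ with centre $\zeta_0$ and radius $\delta t$. For fixed $x\in\R$, the map $(\xi,\eta)\mapsto\xi+x\eta$ is $\sqrt{1+x^2}$ times an orthogonal projection onto a $d$-dimensional space. The image of $m$ thus has a density bounded by $C(\delta t)^{-d}(1+x^2)^{-d/2}$ and supported in $\{|\lambda|\le2t\sqrt{1+x^2}\}$. After integration against $dx/(\pi(1+x^2))$, the resulting density at $\lambda\in\R^d$ is at most
\[
C(\delta t)^{-d}\int_{\{2t\sqrt{1+x^2}\ge|\lambda|\}}(1+x^2)^{-d/2-1}dx\le\frac{C\delta^{-d}\,t}{(t+|\lambda|)^{d+1}} .
\]
The function $\log|P|$ is subharmonic, and (\ref{eq:line}) holds $m$-almost everywhere. Therefore
\[
\log|P(\zeta_0)|\le\int\log|P|\,dm\le r|\mathrm{Im}\,\zeta_0|+r\delta t+C\delta^{-d}\,t\int_{\R^d}\frac{\log^+|P(\lambda)|}{(t+|\lambda|)^{d+1}}\,d\lambda .
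\]
By (\ref{eq:logint}) and dominated convergence, the last integral tends to $0$ as $t\to\infty$. Since $\delta$ is arbitrary, (\ref{eq:Er}) follows. $\blacksquare$

\section{Proof of Proposition \ref{prop:heat}}\label{app:heat}

Let $\cH_S$ and $\cH_Z$ be the Cameron--Martin spaces of $X_S$ and $Z$. The mild formula for $Z$ shows that $\cH_Z$ consists of the functions $u(t)=\int_0^te^{(t-s)\Delta}\phi(s)\,ds$ with $\phi\in L^2([0,T];\cH_S)$, and that $\|u\|=\|\phi\|$. These functions are bounded and continuous. By uniqueness for the heat equation, $\cH_Z$ is thus the space of bounded continuous functions $u$ with
\[
u(0,\cdot)=0,\qquad(\partial_t-\Delta)u\in L^2([0,T];\cH_S).
\]
By K\"unsch's theorem, $Z$ is germ Markov exactly when $\cH_Z$ satisfies $(L_0)$; see also Balan and Kim (2008, Section 4).

Suppose that $\cH_S$ satisfies $(L_0)$. Let $u=u_1+u_2\in\cH_Z$, with disjoint supports and $\supp u_1$ compact, and put $\phi=(\partial_t-\Delta)u$. Let $\chi$ be a space-time test function equal to $1$ near $\supp u_1$ and to $0$ near $\supp u_2$. Then $(\partial_t-\Delta)u_1=\chi\phi$. For almost every $t$, the distributions $\chi(t)\phi(t)$ and $(1-\chi(t))\phi(t)$ are supported in the sections at time $t$ of $\supp u_1$ and $\supp u_2$. They are therefore orthogonal elements of $\cH_S$, with norms at most $\|\phi(t)\|$. They are weakly measurable in $t$, hence measurable since $\cH_S$ is separable. Integrating in $t$ shows that $u_1,u_2\in\cH_Z$ and $u_1\perp u_2$.

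Conversely, suppose that $\cH_Z$ satisfies $(L_0)$, and let $v=v_1+v_2\in\cH_S$ be split as in $(L_0)$. Denote by $v^\delta,v_1^\delta,v_2^\delta$ the convolutions with a non-negative mollifier of small radius $\delta$. For a real non-zero $\theta\in C_c^\infty(0,T)$, the function $\theta(t)v^\delta(x)$ belongs to $\cH_Z$. So $\theta v_1^\delta$ and $\theta v_2^\delta$ are orthogonal elements of $\cH_Z$. In particular,
\[
\theta'v_i^\delta-\theta\Delta v_i^\delta\in L^2([0,T];\cH_S),\qquad i=1,2.
\]
We integrate against $\theta'$ and against $\theta$, using $\int\theta\theta'=0$. This shows that $v_i^\delta$ and $\Delta v_i^\delta$ belong to $\cH_S$. The orthogonality then reads
\[
\|\theta'\|_{L^2}^2\,\langle v_1^\delta,v_2^\delta\rangle+\|\theta\|_{L^2}^2\,\langle\Delta v_1^\delta,\Delta v_2^\delta\rangle=0 .
\]
The ratio $\|\theta'\|_{L^2}/\|\theta\|_{L^2}$ can be varied, so $v_1^\delta\perp v_2^\delta$. Hence $\|v_i^\delta\|\le\|v^\delta\|\le\|v\|$, and weak compactness gives $v_i\in\cH_S$. By (\ref{eq:CM}), $v_i^\delta\to v_i$ in $\cH_S$, so $v_1\perp v_2$. Thus $X_S$ is Markov.

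For the Bessel and Riesz kernels, Corollary \ref{cor:poly} applies, and $1/f_S$ is a polynomial exactly when $\alpha$ is an even integer. $\blacksquare$

\end{document}
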